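\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\co}{\mathbb{C}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Xc}{\mathfrak{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\dt}{\cdot_{\scriptscriptstyle\mathcal{T}}}
\newcommand{\mm}{\tilde{R}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Exp}{Exp}

\title[Interactions from one cocycle identity]{Interactions in Algebraic Quantum Field Theory\\ from One Cocycle Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

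\begin{document}

\begin{abstract}
Hawkins showed that an interaction in a locally covariant quantum field theory has a characteristic class in Hochschild cohomology. In the perturbative setting, he showed that this class satisfies the Maurer-Cartan equation, and that it is tangent to a deformation which reproduces the algebraic adiabatic limit.

These results are derived here from one short construction. Any natural S-matrix with causal factorization deforms the morphisms of a theory by conjugation, and the result is a functor because relative S-matrices telescope. Over the dual numbers, this functor is the characteristic cocycle. Over formal power series, it is the interacting theory, and the Maurer-Cartan equation follows without computing its second order term.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A locally covariant quantum field theory \cite{bfv} is a functor $\A$ that assigns an algebra of observables to each spacetime and a homomorphism to each embedding. Switching on an interaction should deform this functor. It is reasonable to hope that only the homomorphisms need to change. Two theories with the same fields have the same initial data, and they differ in how that data is carried from a Cauchy surface of a small spacetime to a Cauchy surface of a larger one.

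Hawkins \cite{haw} turned this picture into a theorem in algebraic quantum field theory (AQFT). This paper gives a simpler proof.

\subsection{The theorem}
Let $V$ be an interaction. On each spacetime $M$, choose a smooth function $\theta_M$ that rises from $0$ in the past to $1$ in the future; this plays the role of a Cauchy surface. The theorem has three parts.
\begin{enumerate}
\item[(A)] If $V$ is linear, then commutators with $V$ define a Hochschild cocycle $\Xi_{V,\theta}$, whose class $\Xi_V$ is independent of $\theta$ \cite[Thm.~4.8]{haw}.
\item[(B)] In perturbative AQFT, modified M{\o}ller operators determine a functor $\A_{V,\theta}$ with the undeformed algebras $\A(M)[[\lambda]]$. It is isomorphic to the algebraic adiabatic limit \cite[Thms.~5.1, 5.2, 5.4, Cor.~5.3]{haw}.
\item[(C)] For linear $V$, the first order term of $\A_{V,\theta}$ is given by $\Xi_{V,\theta}$, and $[\Xi_V,\Xi_V]=0$ \cite[Thms.~5.5, 5.7]{haw}.
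\end{enumerate}
All three are proved below, without using any result of \cite{haw}. The discussion of skew diagrams in that paper is independent of them and is not treated here.

In \cite{haw}, each part has its own calculation. Part (A) takes two case analyses, one for closedness and one for the change of $\theta$. Part (B) compares M{\o}ller operators on two spacetimes using five interdependent cutoff functions. Part (C) goes through an explicit formula for the second order term.

\subsection{Relative S-matrices}
Let $S(f)$ be the S-matrix for the coupling function $f$. If $S(\theta_M)$ made sense, then the deformed homomorphism for $M\to N$ would be conjugation by $S(\theta_N)^{-1}S(\theta_M)$, and functoriality would be a cancellation. Although $S(\theta_M)$ is undefined, the ratio $U(p,q)=S(p)^{-1}S(q)$ is defined for past compact $p$ and $q$ that differ by a test function. It satisfies
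\[
U(p,q)\,U(q,r)=U(p,r)\ .
\]
Theorem~\ref{Functor} constructs the deformed functor from this identity. It needs no M{\o}ller operator, time-ordered product, or power series. It therefore applies to $S=1+\frac{i\lambda}{\hbar}V$ with $\lambda^2=0$, and that case is (A). For the perturbative S-matrix, it gives (C), and further applications of the same identity give (B).

The ingredients have a long history. Causal factorization is the basis of the approach of Bogoliubov and of Epstein and Glaser \cite{eg}. That a change of cutoff acts by conjugation is due to Il'in and Slavnov \cite{is} and to Brunetti and Fredenhagen \cite{bf}. Relative S-matrices with past compact couplings are used by Chilian and Fredenhagen \cite{cf}. The passage from a localized cocycle to homomorphisms is familiar from superselection theory \cite{rob}. The conjugation formula itself is Hawkins's: he derives it from the M{\o}ller operators in the proof of \cite[Thm.~5.2]{haw}. The new step is to take it as the definition and to prove directly that it is well defined and functorial.

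The closest later work that I know is by Brunetti, D\"utsch, Fredenhagen, and Rejzner \cite[Prop.~3.1]{bdfr}, following Buchholz and Fredenhagen \cite{buf}. For dynamical C$^*$-algebras, they obtain the analogue of the modified M{\o}ller operator by composing a retarded and an advanced isomorphism. That proposition concerns a single spacetime and does not address (A) or (C).

\subsection{Notation and terminology}
The objects of $\Loc$ are oriented and time-oriented globally hyperbolic spacetimes of a fixed dimension. Its morphisms are the embeddings that preserve this structure and have causally convex image. Given $\phi:M\to N$, I identify $M$ with its image and extend test functions $f\in\D(M):=\mathcal C^\infty_c(M,\mathbb R)$ by zero. I abbreviate $\A[\phi](a)$ to $\phi a$ and write $\Ad u\,(a):=uau^{-1}$.

``Near $X$'' means on a neighborhood of $X$. Write $J(X):=J^+(X)\cup J^-(X)$ and $X':=M\smallsetminus J(X)$, and call $X$ \emph{causally complete} if $X=X''$. Every set of the form $X'$ is causally complete. The relation $X\gtrsim Y$ means that $X\cap J^-(Y)=\emptyset$.

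The letters $K$ and $L$ always denote compact sets. Recall that $J^\pm(K)$ is closed, and that $J^\pm(W)$ is open if $W$ is open \cite[App.~A.5]{bgp}. A closed set is \emph{past compact} if it meets every $J^-(x)$, and hence every $J^-(K)$, in a compact set. \emph{Future compact} is defined in the same way with $J^+$.

As in \cite{haw}, $\Xc\subset\Loc$ is a small subcategory that is closed under pullbacks and contains the inclusions of the causally complete open subsets of its objects. A functor from $\Xc$ to algebras is \emph{Einstein causal} if morphisms into $M$ with spacelike separated images give homomorphisms with commuting images. A map $V$ on $\D(M)$ is \emph{additive} if $V(f+g+h)=V(f+g)-V(g)+V(g+h)$ whenever $f$ and $h$ have disjoint supports.

\subsection{Outline}
Section~\ref{Hochschild} recalls the cohomological formulas. Section~\ref{Interaction} constructs the functor and proves (A). Section~\ref{Perturbative} proves (B) and (C). The appendix supplies proofs of two standard background facts.

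\section{Hochschild Cohomology}
\label{Hochschild}
Let $\A$ be a functor from $\Xc$ to algebras. A cochain in $C^{p,q}(\A,\A)$ assigns to each chain of $p$ composable morphisms a $q$-linear map from the algebra at its source to the algebra at its target. The \emph{asimplicial} cohomology $H_a^\bullet(\A,\A)$ of Gerstenhaber and Schack \cite{gs} is that of the total complex of cochains with $q\geq1$.

Only low degrees are needed. With the signs of \cite{haw}, the components of the coboundary and bracket for $\Lambda\in C^{0,1}$, $\Gamma\in C^{1,1}$, and $M\xrightarrow{\phi}N\xrightarrow{\psi}P$ are
\begin{align*}
\delta\Lambda(M;a,b)&=a\,\Lambda(M;b)-\Lambda(M;ab)+\Lambda(M;a)\,b\ ,\\
\delta\Lambda[\phi]&=\A[\phi]\circ\Lambda[M]-\Lambda[N]\circ\A[\phi]\ ,\\
\delta\Gamma(\phi;a,b)&=\Gamma(\phi;ab)-(\phi a)\,\Gamma(\phi;b)-\Gamma(\phi;a)\,(\phi b)\ ,\\
\delta\Gamma[\psi,\phi]&=\A[\psi]\circ\Gamma[\phi]-\Gamma[\psi\phi]+\Gamma[\psi]\circ\A[\phi]\ ,\\
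[\Gamma,\Gamma](\phi;a,b)&=-2\,\Gamma(\phi;a)\,\Gamma(\phi;b)\ ,\\
[\Gamma,\Gamma][\psi,\phi]&=2\,\Gamma[\psi]\circ\Gamma[\phi]\ .
\end{align*}
The following is the usual link with deformations \cite{gs}.

\begin{lem}
\label{Deformation}
Let $F=\A+\lambda\Gamma+\frac12\lambda^2\Psi+\cdots$, with $\Gamma,\Psi\in C^{1,1}(\A,\A)$.
\begin{enumerate}
\item If $F$ preserves products and composition modulo $\lambda^2$, then $\delta\Gamma=0$.
\item If it does so modulo $\lambda^3$, then $\delta\Psi+[\Gamma,\Gamma]=0$.
\item If $\id+\lambda\Lambda$ is a natural isomorphism from $F$ to $\A+\lambda\Gamma'$ modulo $\lambda^2$, then $\Gamma-\Gamma'=\delta\Lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
Expand $F(\phi;ab)-F(\phi;a)F(\phi;b)$ and $F[\psi]\circ F[\phi]-F[\psi\phi]$. The coefficients of $\lambda$ are the components of $\delta\Gamma$, and those of $\frac12\lambda^2$ are the components of $\delta\Psi+[\Gamma,\Gamma]$. In (3), multiplicativity says that $\delta\Lambda[M]=0$, and naturality says that $\delta\Lambda[\phi]=\Gamma[\phi]-\Gamma'[\phi]$.
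\end{proof}

\section{Interaction}
\label{Interaction}
Let $\B$ be an Einstein causal functor from $\Xc$ to unital algebras over a commutative ring.

\subsection{Localization}
The algebras and functions in this subsection are those introduced in \cite{haw}.

\begin{definition}
$\B(M;K)$ is the intersection of the algebras $\Im\B[\iota]$, over all $\iota:\Or\to M$ in $\Xc$ whose image contains $K$. Let $\B_c(M):=\bigcup_K\B(M;K)$.
\end{definition}

\begin{lem}
\label{Local}
\leavevmode
\begin{enumerate}
\item $\phi:M\to N$ maps $\B(M;K)$ into $\B(N;K)$.
\item If the maps $F_M:\D(M)\to\B(M)$ are natural, then $F_M(f)\in\B(M;\Supp f)$.
\item If $L\subset K'$, then $\B(M;K)$ and $\B(M;L)$ commute.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If the image of $\Or\to N$ contains $K$, then so does that of its pullback to $M$. (2) $f$ comes from any $\Or$ that contains its support. (3) Choose an open $W\supset L$ with compact closure in $K'$. Then $\overline W{}'\supset K$ and $W''\supset L$ are causally complete, spacelike separated, and open (Lemma~\ref{Open}), so Einstein causality applies.
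\end{proof}

\begin{definition}
$\Theta(M)$ is the set of smooth real functions $\theta$ such that $\Supp\theta$ is past compact and $\Supp(1-\theta)$ is future compact. Let $\Theta(\Xc):=\prod_M\Theta(M)$. Given $\phi:M\to N$, extend $\theta\in\Theta(M)$ to a function $\tilde\theta$ on the open set $J_N(M)$, by $0$ on $J^-_N(M)\smallsetminus M$ and by $1$ on $J^+_N(M)\smallsetminus M$.
\end{definition}

Say that $p\in\Theta(N)$ \emph{continues $\theta$ along} $L\subset M$ if $p=\tilde\theta$ near $J_N(L)$.

\begin{lem}
\label{Continue}
$\tilde\theta$ is constant near each point outside $M$. For any $L\subset M$ and $\eta\in\Theta(N)$, some $p\in\eta+\D(N)$ continues $\theta$ along $L$.
\end{lem}
\begin{proof}
A point $x\in J^-_N(M)\smallsetminus M$ is interior to $J^-_N(y)$ for some $y\in M$. On $J^-_N(y)$, $\tilde\theta$ vanishes outside the compact set $J^-_M(y)\cap\Supp\theta\subset M$, so it vanishes near $x$. Likewise, $\tilde\theta=1$ near $J^+_N(M)\smallsetminus M$. In particular, $\tilde\theta$ is smooth.

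It follows that $\Supp\tilde\theta$, like $\Supp\eta$, meets $J^-_N(L)$ in a compact set. The same holds for $1-\tilde\theta$ and $1-\eta$ with $J^+_N(L)$. Hence $\Supp(\tilde\theta-\eta)\cap J_N(L)$ is compact. Take $h\in\D(J_N(M))$ equal to $1$ near this set, and let $p=\eta+h(\tilde\theta-\eta)$.
\end{proof}

So $p$ continues $\theta$ along $L$ exactly when $p=\theta$ near $J_M(L)$, $p=0$ near $J_N^-(L)\smallsetminus M$, and $p=1$ near $J_N^+(L)\smallsetminus M$. Since any $f,g\in\D(M)$ vanish near $N\smallsetminus M$, such a $p$ has the following properties.
\begin{enumerate}
\item[(C1)] $p+g$ continues $\theta+g$ along $L$.
\item[(C2)] For $N\to P$, any continuation of $p$ along $L$ continues $\theta$ along $L$.
\item[(C3)] If $f=\theta$ near $J^-_M(L)$, then $f=p$ near $J^-_N(L)$.
\end{enumerate}

\subsection{The deformed functor}
\begin{definition}
A \emph{causal S-matrix} is a natural family of maps $S$ from $\D(M)$ to the invertible elements of $\B(M)$, such that $S(f)^{-1}S(f+g)$ depends on $f$ only near $J^-(\Supp g)$.
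\end{definition}
This is a rearrangement of the usual factorization property,
\[
S(u+f+g)=S(u+f)\,S(f)^{-1}S(f+g)\qquad\text{for }\Supp u\gtrsim\Supp g\ .
\]
For $p,q\in\Theta(M)$ with $q-p\in\D(M)$, it allows us to define
\[
U(p,q):=S(f)^{-1}S(f+q-p)\in\B_c(M)\ ,
\]
where $f$ is any test function equal to $p$ near $J^-(\Supp(q-p))$. One choice is $f=hp$, with $h\in\D(M)$ equal to $1$ near the compact set
\[
Z(p,q):=J^-(\Supp(q-p))\cap(\Supp p\cup\Supp q)\ .
\]
This set contains $\Supp(q-p)$, so
\begin{equation}
\label{ratio}
U(p,q)=S(hp)^{-1}S(hq)\ .
\end{equation}
Using the same $h$ for three pairs gives the cocycle identity
\begin{equation}
\label{cocycle}
U(p,q)\,U(q,r)=U(p,r)\ .
\end{equation}
By (C3) and the naturality of $S$, if $g\in\D(M)$ and $p\in\Theta(N)$ continues $\theta$ along $\Supp g$, then
\begin{equation}
\label{natural}
\phi\, U(\theta,\theta+g)=U(p,p+g)\ .
\end{equation}

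For $K\subset M$ and $\theta\in\Theta(M)$, define the compact set
\[
K_\theta:=K\cup\bigl(J^-_M(K)\cap\Supp\theta\bigr)\ .
\]

\begin{thm}
\label{Functor}
Let $S$ be a causal S-matrix. For $\phi:M\to N$, $\theta\in\Theta(M)$, and $\eta\in\Theta(N)$, there is a unique homomorphism $T^\phi_{\eta\theta}:\B_c(M)\to\B_c(N)$ such that
\begin{equation}
\label{transport}
T^\phi_{\eta\theta}(a)=\Ad U(\eta,p)\,(\phi a)
\end{equation}
whenever $a\in\B(M;K)$ and $p\in\eta+\D(N)$ continues $\theta$ along $K_\theta$. For $\psi:N\to P$ and $\zeta\in\Theta(P)$,
\[
T^\psi_{\zeta\eta}\circ T^\phi_{\eta\theta}=T^{\psi\phi}_{\zeta\theta}\ ,\qquad T^{\id}_{\theta\theta}=\id\ .
\]
\end{thm}
\begin{proof}
Such a $p$ exists by Lemma~\ref{Continue}. Let $q$ be another. A point $x\in J_N(K)$ in the support of $p$ or $q$ lies in $J^+_N(K)$ or in $J^-_M(K)\cap\Supp\theta$. In either case, $J^+_N(x)$ is contained in $J_N^+(K_\theta)$, near which $p=q$, so $x\notin Z(p,q)$. Thus $Z(p,q)\subset K'$, and $h$ in \eqref{ratio} can be chosen with support in $K'$. By Lemma~\ref{Local}, $U(p,q)$ commutes with $\phi a$. Since $U(\eta,q)=U(\eta,p)U(p,q)$, the right side of \eqref{transport} is independent of $p$.

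A choice of $p$ for $K$ also serves for its subsets, so one $p$ serves for any finitely many elements. Hence $T^\phi_{\eta\theta}$ is a well defined homomorphism. Taking $p=\theta$ gives $T^{\id}_{\theta\theta}=\id$.

For the composition, write $p=\eta+\chi$ and choose $L\supset K_\theta\cup\Supp\chi$ with $T^\phi_{\eta\theta}(a)\in\B(N;L)$. Let $r\in\zeta+\D(P)$ continue $\eta$ along $L_\eta$. By \eqref{natural} and \eqref{cocycle},
\[
T^\psi_{\zeta\eta}T^\phi_{\eta\theta}(a)
=\Ad\bigl[U(\zeta,r)\,U(r,r+\chi)\bigr](\psi\phi a)
=\Ad U(\zeta,r+\chi)\,(\psi\phi a)\ .
\]
By (C1) and (C2), $r+\chi$ continues $\theta$ along $K_\theta$, so this is $T^{\psi\phi}_{\zeta\theta}(a)$.
\end{proof}

In particular, each $\theta\in\Theta(\Xc)$ gives a functor $T_\theta$, with algebras $\B_c(M)$ and morphisms $T_\theta[\phi]:=T^\phi_{\theta_N\theta_M}$. The maps $T^{\id}_{\theta'_M\theta_M}$ form a natural isomorphism from $T_\theta$ to $T_{\theta'}$.

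\subsection{The character of an interaction}
Part (A) is the simplest case of this construction. Here $\hbar$ is a nonzero constant.

\begin{thm}
\label{Character}
Let $\A$ be an Einstein causal functor from $\Xc$ to $\co$-algebras, and let $V_M:\D(M)\to\A(M)$ be linear and natural. For $\theta\in\Theta(\Xc)$, there is a unique $\Xi_{V,\theta}\in C^{1,1}(\A_c,\A_c)$ such that
\begin{equation}
\label{Xi}
\Xi_{V,\theta}(\phi;a)=\tfrac{-i}{\hbar}[V_N(\chi),\phi a]
\end{equation}
whenever $a\in\A(M;K)$ and $\chi\in\D(N)$ equals $\tilde\theta_M-\theta_N$ near $J_N(K)$. It is a cocycle, and its class $\Xi_V\in H^2_a(\A_c,\A_c)$ is independent of $\theta$.
\end{thm}
\begin{proof}
Two choices of $\chi$ differ by a test function supported in $K'$, so they give the same commutator, by Lemma~\ref{Local}.

Form $\B$ from $\A$ by adjoining a unit and a scalar $\lambda$ with $\lambda^2=0$. Let $S(f):=1+\frac{i\lambda}{\hbar}V(f)$. Then $S(f)^{-1}S(f+g)=S(g)$, so $S$ is causal and $U(\theta_N,\theta_N+\chi)=S(\chi)$. Equation \eqref{transport} becomes
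\[
T_\theta[\phi]=\A_c[\phi]-\lambda\,\Xi_{V,\theta}[\phi]\ .
\]
This is a functor, and the isomorphism from $T_\theta$ to $T_{\theta'}$ is the identity modulo $\lambda$. Parts (1) and (3) of Lemma~\ref{Deformation} finish the proof.
\end{proof}

\begin{remark}
It is left open in \cite{haw} whether linearity is needed to define a class. If $V$ is only additive, then $S(f)^{-1}S(f+g)=1+\frac{i\lambda}\hbar(V(f+g)-V(f))$ depends on $f$ only near $\Supp g$. So $S$ is still causal, and the first order term of $T_\theta$ still defines a class independent of $\theta$.
\end{remark}

\section{Perturbative AQFT}
\label{Perturbative}
The setting is that of \cite[\S5]{haw}.
\begin{itemize}
\item $\A$ is an Einstein causal functor to unital, $\hbar$-adically complete $\co[[\hbar]]$-algebras.
\item $\A(M)$ is the $\hbar$-adic completion of $\A_c(M)$, has no $\hbar$-torsion, and is commutative modulo $\hbar$. These properties of perturbative AQFT are partly tacit in \cite{haw}. They serve only to pass from $\A_c$ to $\A$ and to divide by $\hbar$.
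\item There is a natural \emph{time-ordered product} $\dt$. It is commutative and associative, and $a\dt b=ab$ for $a\in\A(M;K)$ and $b\in\A(M;L)$ with $K\gtrsim L$.
\item $V$ is natural and additive, and $V(\lambda f)$ is read as a power series in $\lambda$ without constant term.
\end{itemize}
Let $\B(M):=\A(M)[[\lambda/\hbar]]$, and define the S-matrix and the retarded M{\o}ller operator by
\[
S(f):=\Exp_{\mathcal T}\bigl(\tfrac i\hbar V(\lambda f)\bigr)\ ,\qquad R_f(a):=S(f)^{-1}[S(f)\dt a]\ .
\]
As in \cite{haw}, it is part of the setting that $R_f$ preserves the subalgebra $\A(M)[[\lambda]]$; see \cite{df,hr} for the usual models.

The standard causal factorization properties (Lemma~\ref{Factorization}) are that $S$ is causal and that, for $a\in\B(M;K)$,
\begin{equation}
\label{causal}
\begin{aligned}
R_f(a)&\text{ depends on $f$ only near $J^-(K)$,}\\
\Ad S(f)\,R_f(a)&\text{ depends on $f$ only near $J^+(K)$.}
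\end{aligned}
\end{equation}
Theorem~\ref{Functor} therefore applies. The next lemma shows that it introduces no negative powers of $\hbar$.

\begin{lem}
\label{Regular}
$\Ad S(f)$ restricts to an automorphism of $\A(M)[[\lambda]]$.
\end{lem}
\begin{proof}
We have $S(f)^{-1}\partial_\lambda S(f)=\frac i\hbar w$, with $w=R_f(\partial_\lambda V(\lambda f))\in\A(M)[[\lambda]]$. For $a\in\A(M)$, the series $b=S(f)^{-1}aS(f)$ therefore satisfies $\partial_\lambda b=\frac i\hbar[b,w]$. By induction, its coefficients lie in $\A(M)$. The map $a\mapsto b$ is the identity modulo $\lambda$, so it is invertible on $\A(M)[[\lambda]]$.
\end{proof}

The maps $T^\phi_{\eta\theta}$ thus restrict to the algebras $\B_c(M)\cap\A(M)[[\lambda]]$, which are dense in $\A(M)[[\lambda]]$. Each value is computed by a $\co[[\hbar,\lambda]]$-linear map defined on all of $\A(M)[[\lambda]]$, so $T^\phi_{\eta\theta}$ does not increase the $(\hbar,\lambda)$-adic norm. It extends by continuity, and the identities of Theorem~\ref{Functor} persist.

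\begin{definition}
$\A_{V,\theta}$ is this continuous extension of $T_\theta$. It is a functor to complete $\co[[\hbar,\lambda]]$-algebras, with $\A_{V,\theta}(M)=\A(M)[[\lambda]]$.
\end{definition}

\subsection{Modified construction}
This functor is the one that Hawkins defines through M{\o}ller operators.

\begin{thm}
\label{Modified}
For $\theta\in\Theta(M)$, there is a unique $\co[[\hbar,\lambda]]$-linear operator $\mm_\theta$ on $\A(M)[[\lambda]]$ such that
\begin{equation}
\label{moller}
\mm_\theta(a)=S(f)^{-1}[S(f+g)\dt a]\,S(f+g)^{-1}S(f)
\end{equation}
whenever $a\in\A(M;K)$ and $f,g\in\D(M)$ satisfy $g=1-\theta$ near $J^+(K)$ and $f=\theta$ near $J^-(K\cup\Supp g)$. It is bijective, and
\begin{equation}
\label{intertwine}
T^\phi_{\eta\theta}\circ\mm_\theta=\mm_\eta\circ\A[\phi]\ .
\end{equation}
Consequently, for $\theta\in\Theta(\Xc)$, $\A_{V,\theta}$ is the unique functor with algebras $\A(M)[[\lambda]]$ that makes $\mm_\theta$ natural, and $\mm_{\theta'}\circ\mm_\theta^{-1}$ is a natural isomorphism from $\A_{V,\theta}$ to $\A_{V,\theta'}$.
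\end{thm}
\begin{proof}
Let $a\in\B(M;K)$. For $p\in\Theta(M)$, set $R_p(a):=R_f(a)$, for any $f\in\D(M)$ equal to $p$ near $J^-(K)$. If $q-p\in\D(M)$ vanishes near $J^+(K)$, then applying \eqref{causal} to $hp$ and $hq$, with $h=1$ on a large enough compact set, gives $R_p(a)=\Ad U(p,q)\,R_q(a)$. So by \eqref{cocycle},
\begin{equation}
\label{short}
\mm_\theta(a):=\Ad U(\theta,q)\,R_q(a)\qquad\bigl(q\in\theta+\D(M),\ q=1\text{ near }J^+(K)\bigr)
\end{equation}
is independent of $q$. Such a $q$ exists because $J^+(K)\cap\Supp(1-\theta)$ is compact, and writing $q=\theta+g$ turns \eqref{short} into \eqref{moller}. Just as for $T^\phi_{\eta\theta}$, this is a linear map that extends by continuity to $\A(M)[[\lambda]]$. It is the identity modulo $\lambda$, hence bijective.

Choose $L\supset K\cup\Supp g$ with $\mm_\theta(a)\in\B(M;L)$, and let $p\in\eta+\D(N)$ continue $\theta$ along $L_\theta$. By (C1), $p+g$ continues $\theta+g$ along $K$. Hence $p+g=1$ near $J^+_N(K)$, and $\phi R_{\theta+g}(a)=R_{p+g}(\phi a)$ by (C3). By \eqref{natural} and \eqref{cocycle},
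\[
T^\phi_{\eta\theta}\mm_\theta(a)=\Ad\bigl[U(\eta,p)\,U(p,p+g)\bigr]R_{p+g}(\phi a)=\mm_\eta(\phi a)\ .
\]
This gives \eqref{intertwine} by continuity. The last claims are \eqref{intertwine} for $T_\theta[\phi]$ and for $T^{\id}_{\theta'_M\theta_M}$.
\end{proof}

\subsection{Adiabatic limit}
Consider pairs $(K,f)$ with $f\in\D(M)$ equal to $1$ near\footnote{The condition in \cite{haw} has ``on'' in place of ``near''. The pairs used here are cofinal among those.} $J^+(K)\cap J^-(K)$. Let $\A_V(M;K,f)$ be the smallest subalgebra of $\A(M)[[\lambda]]$ that contains $R_f(\A(M;K))$ and is complete, meaning closed under summing power series in $\hbar$ and $\lambda$. For $K_1\subset K_2$, these algebras are connected by the homomorphisms $R_{f_1}(a)\mapsto R_{f_2}(a)$.

\begin{definition}
The \emph{algebraic adiabatic limit} $\A_V(M)$ is the direct limit of this system in complete $\co[[\hbar,\lambda]]$-algebras. The morphism $\A_V[\phi]$ is induced by $R_f(a)\mapsto R_f(\phi a)$.
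\end{definition}

The following proof also shows that the connecting homomorphisms exist.

\begin{thm}
\label{Adiabatic}
For every $\theta\in\Theta(\Xc)$, the functors $\A_V$ and $\A_{V,\theta}$ are naturally isomorphic.
\end{thm}
\begin{proof}
Because $\mm_\theta$ is a natural linear bijection, it maps $E_K:=\A(M;K)[[\lambda]]$ onto $\A_{V,\theta}(M;K)$. The latter is an intersection of images of homomorphisms, so it is a complete subalgebra.

Given $(K,f)$, take $q$ as in \eqref{short}. The compact set $\Supp(f-q)\cap J^-(K)$ is disjoint from $J^+(K)$. Choose $h\in\D(M\smallsetminus J^+(K))$ equal to $1$ near it, and replace $q$ by $q+h(f-q)$. Now $q=1$ near $J^+(K)$ and $q=f$ near $J^-(K)$, so
\[
\mm_{\theta_M}=\Ad U(\theta_M,q)\circ R_f\qquad\text{on }E_K\ .
\]
By Lemma~\ref{Regular}, $R_f(E_K)$ is therefore a complete subalgebra, so it equals $\A_V(M;K,f)$. Moreover, $R_f(a)\mapsto\mm_{\theta_M}(a)$ is an algebra isomorphism from it to $\A_{V,\theta}(M;K)$.

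These isomorphisms turn the connecting maps into inclusions. By \eqref{intertwine}, they turn $R_f(a)\mapsto R_f(\phi a)$ into $\A_{V,\theta}[\phi]$. The limit is thus the completion of $\mm_{\theta_M}(\bigcup_KE_K)$. Since $\A(M)$ is the completion of $\A_c(M)$, this is $\mm_{\theta_M}(\A(M)[[\lambda]])=\A_{V,\theta}(M)$.
\end{proof}

\subsection{Maurer-Cartan}
Part (C) needs neither of the last two theorems.

\begin{thm}
\label{MC}
Let $V$ be linear. Then \eqref{Xi} extends by continuity to a cocycle on $\A$, whose class $\Xi_V$ is independent of $\theta$, and
\[
\A_{V,\theta}[\phi]=\A[\phi]-\lambda\,\Xi_{V,\theta}[\phi]+\tfrac12\lambda^2\,\Psi_{V,\theta}[\phi]+\cdots\ .
\]
The second order coefficient satisfies $\delta\Psi_{V,\theta}+[\Xi_{V,\theta},\Xi_{V,\theta}]=0$. In particular, $[\Xi_V,\Xi_V]=0$ in $H^3_a(\A,\A)$.
\end{thm}
\begin{proof}
Since $U(\theta_N,\theta_N+\chi)=1+\frac{i\lambda}\hbar V_N(\chi)+O(\lambda^2)$, the first order term of \eqref{transport} is $-\Xi_{V,\theta}$. Apply Lemma~\ref{Deformation} to the functors $\A_{V,\theta}$ and the isomorphisms between them.
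\end{proof}

\begin{remark}
I have kept the conventions of \cite{haw} for $S$ and $\Xi_{V,\theta}$. They give the minus sign above, whereas \cite[Thm.~5.5]{haw} states a plus sign. The difference amounts to $\lambda\mapsto-\lambda$ and does not affect the Maurer-Cartan equation.
\end{remark}

\begin{remark}
Hawkins suggests that it may be enough to have $\dt$ on the image of $V$. This is true in the setting of Theorem~\ref{Character}. Suppose that $\tau_M:\D(M)\times\D(M)\to\A(M)$ is natural, symmetric, and bilinear, with $\tau(f,g)=V(f)V(g)$ when $\Supp f\gtrsim\Supp g$. Work modulo $\lambda^3$, and put $\kappa=i\lambda/\hbar$ and $S(f)=1+\kappa V(f)+\frac12\kappa^2\tau(f,f)$. Then
\[
S(f)^{-1}S(f+g)=S(g)+\kappa^2\bigl(\tau(f,g)-V(f)V(g)\bigr)\ ,
\]
so $S$ is causal. Theorem~\ref{Functor} and Lemma~\ref{Deformation} give $[\Xi_V,\Xi_V]=0$ in $H^3_a(\A_c,\A_c)$.
\end{remark}

\section{Conclusions}
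Closedness of the characteristic cocycle, independence of its class from $\theta$, and the Maurer-Cartan equation are all Taylor coefficients of Theorem~\ref{Functor}. The modified M{\o}ller operators are needed only to compare the resulting functor with the adiabatic limit.

Theorem~\ref{Functor} is not perturbative. If $\B$ takes values in C$^*$-algebras, $\B_c$ is dense, and $S$ is unitary, then the maps $T^\phi_{\eta\theta}$ are contractive and extend to $*$-homomorphisms. The same construction therefore deforms any such theory for which a causal S-matrix is given.

\appendix
\section{Two Standard Facts}
The first fact is elementary causal geometry.

\begin{lem}
\label{Open}
If $W\subset M$ is open and relatively compact, then $W''$ is open.
\end{lem}
\begin{proof}
It suffices to show that $K\cap J(W')$ is closed for every $K$. Choose a Cauchy time function $t:M\to\mathbb R$ and a constant $c$ with $|t|<c$ on $K\cup\overline W$. The set $J(K)\cap\{|t|\leq c\}$ is compact \cite[App.~A.5]{bgp}, and so is its intersection $Y$ with the closed set $W'$. A future directed causal curve from a point of $W'$ never enters $J^-(W)$, and it cannot enter $J^+(W)$ while $t\leq-c$. If it starts at $t<-c$ and reaches $K$, then it therefore meets $Y$. Together with the time reversed statement, this gives $K\cap J(W')=K\cap J(Y)$, which is closed.
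\end{proof}

The second is causal factorization \cite{eg,bf}, which \cite{haw} uses without proof. It follows from the axioms for $\dt$ by the familiar device of cutting the coupling into layers.

\begin{lem}
\label{Factorization}
In the setting of Section~\ref{Perturbative}, $S$ is causal and \eqref{causal} holds.
\end{lem}
\begin{proof}
Let $F(f)$ be either $R_f(a)$ with $a\in\B(M;K)$, or $S(f)^{-1}S(f+g)$ with $K=\Supp g$. Suppose that $f=f'$ near $J^-(K)$, and fix $n$. Choose compact sets $K\subset K_1\subset\dots\subset K_n$ outside $J^+(\Supp(f-f'))$, each a neighborhood of the one before. Then $f=f'$ on each $J^-(K_j)$, and the boundaries $\Sigma_j$ of these sets are disjoint.

A test function $e$ that vanishes near some $\Sigma_j$ splits as $e_++e_-$, with $e_-$ supported in $J^-(K_j)$ and $e_+$ outside it. Additivity and time ordering give
\begin{gather*}
S(e)=S(e_+)S(e_-)\ ,\qquad S(e+g)=S(e_+)S(e_-+g)\ ,\\
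S(e)\dt a=S(e_+)[S(e_-)\dt a]\ ,
\end{gather*}
so $F(e)=F(e_-)$.

Choose smooth functions $\rho_j$ with disjoint supports and $\rho_j=1$ near $\Sigma_j$. For $s\in\{0,1\}^n$, let $f_s:=(1-\sum_js_j\rho_j)f$, and define $f'_s$ likewise. We have just seen that $F(f_s)-F(f'_s)=0$ for $s\neq0$. By additivity, the exponents of the S-matrices involved are affine in $s$. Modulo $(\lambda/\hbar)^n$, this difference is therefore a polynomial of degree less than $n$ in $s$, and its alternating sum over $\{0,1\}^n$ vanishes. Hence $F(f)\equiv F(f')$ modulo $(\lambda/\hbar)^n$ for every $n$.

Reversing time and the order of multiplication gives the statement about $\Ad S(f)\,R_f(a)=[S(f)\dt a]S(f)^{-1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bgp} C.~B\"ar, N.~Ginoux, F.~Pf\"affle, \emph{Wave Equations on Lorentzian Manifolds and Quantization}, European Mathematical Society, 2007.

\bibitem{bdfr} R.~Brunetti, M.~D\"utsch, K.~Fredenhagen, K.~Rejzner, The unitary Master Ward Identity: time slice axiom, Noether's theorem and anomalies, \emph{Ann. Henri Poincar\'e} \textbf{24} (2023), 469--539. arXiv:2108.13336.

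\bibitem{bf} R.~Brunetti, K.~Fredenhagen, Microlocal analysis and interacting quantum field theories: renormalization on physical backgrounds, \emph{Commun. Math. Phys.} \textbf{208} (2000), 623--661.

\bibitem{bfv} R.~Brunetti, K.~Fredenhagen, R.~Verch, The generally covariant locality principle: a new paradigm for local quantum field theory, \emph{Commun. Math. Phys.} \textbf{237} (2003), 31--68.

\bibitem{buf} D.~Buchholz, K.~Fredenhagen, A C$^*$-algebraic approach to interacting quantum field theories, \emph{Commun. Math. Phys.} \textbf{377} (2020), 947--969. arXiv:1902.06062.

\bibitem{cf} B.~Chilian, K.~Fredenhagen, The time slice axiom in perturbative quantum field theory on globally hyperbolic spacetimes, \emph{Commun. Math. Phys.} \textbf{287} (2009), 513--522. arXiv:0802.1642.

\bibitem{df} M.~D\"utsch, K.~Fredenhagen, Algebraic quantum field theory, perturbation theory, and the loop expansion, \emph{Commun. Math. Phys.} \textbf{219} (2001), 5--30.

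\bibitem{eg} H.~Epstein, V.~Glaser, The role of locality in perturbation theory, \emph{Ann. Inst. H. Poincar\'e A} \textbf{19} (1973), 211--295.

\bibitem{gs} M.~Gerstenhaber, S.~D.~Schack, Algebraic cohomology and deformation theory, in \emph{Deformation Theory of Algebras and Structures and Applications}, Kluwer, 1988, 11--264.

\bibitem{haw} E.~Hawkins, A cohomological perspective on algebraic quantum field theory, \emph{Commun. Math. Phys.} \textbf{360} (2018), 439--479. arXiv:1612.05161. Theorem numbers refer to the arXiv version.

\bibitem{hr} E.~Hawkins, K.~Rejzner, The star product in interacting quantum field theory, \emph{Lett. Math. Phys.} \textbf{110} (2020), 1257--1313. arXiv:1612.09157.

\bibitem{is} V.~A.~Il'in, D.~A.~Slavnov, Algebras of observables in the S-matrix approach, \emph{Theoret. and Math. Phys.} \textbf{36} (1978), 578--585.

\bibitem{rob} J.~E.~Roberts, Local cohomology and superselection structure, \emph{Commun. Math. Phys.} \textbf{51} (1976), 107--119.

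\end{thebibliography}

\end{document}
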